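\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathsf E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The anisotropic Kuramoto--Sivashinsky equation:\\
sharp threshold for saturation and global attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the anisotropic Kuramoto--Sivashinsky equation
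\[
u_t+\tfrac12\left(u_x^2+\beta u_y^2\right)+u_{xx}+\alpha u_{yy}+\Delta^2u=0,
\qquad \beta\le0,
\]
on a two-dimensional torus. Rost and Krug predicted in 1995 that the
nonlinearity saturates the linear instability unless a plane wave on which it
vanishes is itself unstable. We prove this prediction. All solutions are global
and smooth, and the space-time average of $|\nabla^2(u_x,\beta u_y)|^2$ admits a
bound independent of the torus if and only if $\alpha\le\beta$. On a given torus,
there is a global attractor if and only if all such plane waves that fit on the
torus are damped. The proofs rest on a version, for indefinite quadratic forms,
of the entropies introduced by Novack and Yan for 3D smectics, and on a
logarithmic entropy built from it.
\end{abstract}

\section{Introduction}

The subject of this article is the equation
\begin{equation}\label{aks}
u_t+\frac12\left(u_x^2+\beta u_y^2\right)+u_{xx}+\alpha u_{yy}+\Delta^2u=0,
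\end{equation}
which models surfaces eroded by an ion beam and vicinal surfaces in epitaxy; see
Section~\ref{sec:phys}. Here $\ex=(x,y)$ lies in the torus $\R^2/\Lambda$, where
$\Lambda$ is an arbitrary lattice, and $\av{\cdot}$ denotes the average over the
torus. The velocity of the characteristics is $b=(u_x,\beta u_y)$. We assume
throughout that $\beta\le0$. The nonlinearity then vanishes on every plane wave
whose wave vector satisfies $k_1^2+\beta k_2^2=0$, and long waves of this kind
grow exponentially when $\alpha>\beta$. The question, which goes back to Rost and
Krug \cite{RK}, is whether these \emph{cancellation modes} are the only
obstruction to boundedness.

Our main results are the following:
\begin{itemize}
\item every initial datum in $H^1$ gives a global smooth solution
(Theorem~\ref{global});
\item if $\alpha\le\beta$, then for every lattice and every solution
\begin{equation}\label{introbound}
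\limsup_{T\to\infty}\frac1T\int_0^T\av{|\nabla^2b|^2}dt\le C(\alpha,\beta)
\end{equation}
(Theorem~\ref{upper}), while if $\alpha>\beta$ there are steady states on
$\R^2/L\Lambda$ with $\av{|\nabla^2b|^2}\ge cL^2$ for all large $L$
(Theorem~\ref{lower});
\item on a fixed torus there is a global attractor exactly when all periodic
cancellation modes are linearly damped (Theorem~\ref{attractor}).
\end{itemize}
For instance, on a square torus with $\sqrt{-\beta}$ irrational, all solutions
have bounded gradients even when $\alpha>\beta$. The bound \eqref{introbound}
includes the critical line $\alpha=\beta$, whose endpoint $\alpha=\beta=0$ is the
equation of a falling film. We prove everything for general anisotropic linear
terms. We make no claim about the case $\beta>0$.

The starting point is an identity from the calculus of variations. Extending the
entropies of Jin and Kohn \cite{JK}, Novack and Yan \cite{NY} found a vector
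field $\Sigma$ on $\R^3$ such that
\begin{equation}\label{NYid}
\dive\Sigma(\nabla u)=\left(u_z-\tfrac12(u_x^2+u_y^2)\right)(u_{xx}-u_{yy}),
\end{equation}
and used it to bound the energy of a smectic from below. If $z$ is read as time,
\eqref{NYid} is a balance law for the indefinite quantity $\av{u_x^2-u_y^2}$. The
formal substitution $y\mapsto iy$ exchanges the two signatures. It makes the
nonlinearity indefinite, as in \eqref{aks}, and the energy positive. This already
gives global regularity.

Saturation requires a second use of the identity. Since the right side of
\eqref{NYid} is a divergence, its Euler--Lagrange expression vanishes. This says
that the second factor $w$ solves a continuity equation $w_t+\dive(bw)=0$ along
the inviscid flow. Formally, then,
\begin{equation}\label{logid}
\frac{d}{dt}\av{w\log|w|}=-\av{w\dive b}.
\end{equation}
When $\alpha\le\beta$, the entire production of energy by the linear instability
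has the form $\av{w\dive b}$. A regularized version of $\av{w\log|w|}$ therefore
cancels it, with errors that do not depend on the torus.

For the attractor we argue by compactness. Solutions of large amplitude that fail
to decay would converge, after rescaling, to a regular solution of the inviscid
equation that exists for all positive times. We show that such a solution starts
from a sum of cancellation modes.

Section~\ref{sec:prelim} reviews the model and earlier work, explains the main
computation informally, and collects some facts on local averages.
Section~\ref{sec:ent} contains the entropies and global regularity. The upper
bound is proved in Section~\ref{sec:up}, the lower bound in
Section~\ref{sec:low}, and the criterion for the attractor in
Section~\ref{sec:cpt}.

\section{Background and Preliminaries}\label{sec:prelim}

\subsection{Physical background: eroded surfaces and falling films}
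\label{sec:phys}

A surface bombarded by ions at oblique incidence erodes at a rate that depends on
its slope and curvature, and it relaxes by surface diffusion. Cuerno and
Barab\'asi \cite{CB} derived an equation of the form \eqref{aks} for this
process. The signs of its coefficients depend on the angle of the beam, and the
two nonlinear coefficients can have opposite signs. Rost and Krug \cite{RK}
studied \eqref{aks} for erosion and for epitaxial growth. They identified the
cancellation modes and, on the basis of simulations and heuristic arguments,
divided the $(\alpha,\beta)$-plane into two regions. In one the surface reaches a
state of bounded chaos. In the other, cancellation modes form domains of ripples
with growing amplitude. For $\beta<0$ the dividing line is $\alpha=\beta$.

When $\alpha=\beta=0$, the function $v=u_x$ solves
\begin{equation}\label{film}
v_t+vv_x+v_{xx}+\Delta^2v=0,
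\end{equation}
which is Nepomnyashchy's equation for a liquid film flowing down a wall
\cite{Nep}. Computations indicate that its dynamics is extensive, meaning that
energy densities stay bounded as the domain grows \cite{TKP}.

\subsection{Mathematical background: bounds for the Kuramoto--Sivashinsky
equation}

In one dimension the nonlinearity conserves $\av{u_x^2}$, so solutions are
global. Bounds that grow as a power of the period $L$ go back to Nicolaenko,
Scheurer and Temam \cite{NST}; see \cite{GO,IKX} for later improvements. For
space-time averages, Otto \cite{Otto} and Goldman, Josien and Otto \cite{GJO}
obtained bounds by a power of $\log L$, using the entropies of Burgers' equation.

In two dimensions the nonlinearity does not in general conserve
$\av{|\nabla u|^2}$. Work on the isotropic equation $\alpha=\beta=1$ has treated
thin domains \cite{ST,KM}, small data with few growing modes \cite{AM}, and
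modified equations \cite{LY,TM}. For \eqref{film}, Pinto \cite{Pinto} proved the
existence of a global attractor, with bounds that depend on the periods. For
$\beta<0$ we know of no earlier theorem on large solutions of \eqref{aks}.

The cancellation $\av{(u_x^2-u_y^2)\Delta u}=0$ has appeared in a different
setting. It explains why the Gaussian free field is stationary for the
anisotropic KPZ equation \cite{dSK,CES}.

\subsection{The general equation and its normal forms}

Let $B\neq0$ be a symmetric $2\times2$ matrix with $\det B\le0$, and put
$Q(k)=\frac12Bk\cdot k$. Let $\cL$ be the operator with symbol
\[
\sigma(k)=P(k)+\Gamma(k),\qquad
\Gamma(k)=\gamma_1k_1^2+2\gamma_{12}k_1k_2+\gamma_2k_2^2,
\]
where $P$ is a positive definite quartic form and $\Gamma$ is any real quadratic
form. We study
\begin{equation}\label{gen}
u_t+Q(\nabla u)+\cL u=0\qquad\text{on }\R^2/\Lambda .
\end{equation}
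The field $b=B\nabla u$ then satisfies
\begin{equation}\label{burg}
b_t+(b\cdot\nabla)b+\cL b=0 .
\end{equation}
We write $(\nabla b)_{ij}=\partial_jb_i$, and $\Lambda^*$ for the lattice of wave
vectors $k$ such that $e^{ik\cdot\ex}$ is $\Lambda$-periodic.

\begin{definition}
A vector $k\neq0$ is \emph{null} if $Q(k)=0$, and \emph{damped} if $\sigma(k)>0$.
\end{definition}

For \eqref{aks} the null vectors are the multiples of $(\pm\sqrt{-\beta},1)$, and
$\Gamma(\pm\sqrt{-\beta},1)=\beta-\alpha$.

A linear change of the variable $\ex$, followed if necessary by $u\mapsto-u$,
reduces \eqref{gen} to one of two cases:
\begin{align}
Q(\nabla u)&=u_xu_y, & b&=(u_y,u_x), \tag{I}\\
Q(\nabla u)&=\tfrac12u_x^2, & b&=(u_x,0). \tag{II}
\end{align}
The change of variables does not depend on $\Lambda$, and it preserves all our
hypotheses and conclusions. We therefore use these coordinates in the proofs. The
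null directions are the two axes in case (I), and the $k_2$-axis in case (II). In
both cases $|Q(\nabla u)|\le|b|^2$.

\subsection{Heuristic proof of the upper bound}

This subsection serves only as motivation. In case (I), suppose that
$\gamma_1,\gamma_2\ge0$. The only term that can increase $\av{|b|^2}$ is a
multiple of
\[
2\av{b_x\cdot b_y}=\av{(u_{xx}+u_{yy})\dive b}.
\]
Without $\cL$, the function $w=u_{xx}+u_{yy}$ solves the continuity equation, so
by \eqref{logid} this term is a time derivative. The operator $\cL$ adds
$-\av{\cL w\,\log|w|}$ to the right side of \eqref{logid}. That correction grows
only linearly with the amplitude of $u$, while the dissipation is quadratic.

There are two difficulties. The correction involves six derivatives of $u$, and
the energy controls three. We therefore average over a small scale $\ell$.
Averaging creates quadratic errors, and these are multiplied by the unbounded
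factor $\log|w|$. We therefore integrate by parts, after regularizing the
logarithm at the level of the local variance of $b$. The derivative of the
logarithm then supplies exactly the denominator that the errors require.

\subsection{Properties of local averages}

Let $\eta(z)=c\exp(-1/(1-|z|^2))$ for $|z|<1$ and $\eta(z)=0$ otherwise, with
$\int\eta=1$. For $0<\ell\le1$ set $\eta_\ell(z)=\ell^{-2}\eta(z/\ell)$, and let
$\E$ denote integration in $z$ against $\eta_\ell$. Given a smooth periodic field
$b$ and a number $K\ge1$, define
\begin{align*}
\bar b(\ex)&=\E\, b(\ex+z), & b'(\ex,z)&=b(\ex+z)-\bar b(\ex),\\
N(\ex)&=\nabla\bar b(\ex), & N'(\ex,z)&=\nabla b(\ex+z)-N(\ex),\\
\rho(\ex)&=\left(K^2+\ell^{-2}\E|b'|^2\right)^{1/2}, &
\omega(\ex)&=\Big(\fint_{B_\ell(\ex)}|\nabla^2b|^2\Big)^{1/2}.
\end{align*}
Note that $\E b'=0$, $\E N'=0$, $\nabla_\ex b'=N'$, and
$\av{\omega^2}=\av{|\nabla^2b|^2}$.

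\begin{lemma}\label{averages}
With an absolute constant $C$, we have at every point $\ex$
\begin{gather}
|N|\le C\rho,\qquad |\nabla N|+|\nabla\rho|\le C\omega,\label{av1}\\
\Big(\fint_{B_\ell}|N'|^4dz\Big)^{1/4}\le C\ell\omega,\qquad
\sup_{|z|<\ell}|b'|\le\ell|N|+C\ell^2\omega,\label{av2}\\
\rho\le2K+C\ell\omega\quad\text{if }|N|<\rho/2.\label{av3}
\end{gather}
\end{lemma}

\begin{proof}
We have $N=-\int b'\otimes\nabla\eta_\ell\,dz$ and
$\int_{B_1}|\nabla\eta|^2/\eta<\infty$. The Cauchy--Schwarz inequality gives
$|N|\le C\ell^{-1}(\E|b'|^2)^{1/2}\le C\rho$.

The first estimate in \eqref{av2} is the Sobolev--Poincar\'e inequality on a
disc. The function $z\mapsto b'-Nz$ has gradient $N'$, and $\E(b'-Nz)=0$. By
Morrey's inequality it is bounded by $C\ell^2\omega$, which is the second
estimate in \eqref{av2}. It follows that $\rho\le K+|N|+C\ell\omega$, and this
proves \eqref{av3}.

Finally, $|\nabla N|\le\E|\nabla^2b|\le C\omega$, and
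$\ell^2\rho|\nabla\rho|\le\E(|b'||N'|)\le\ell\rho\cdot C\ell\omega$.
\end{proof}

\section{The Entropies and Global Regularity}\label{sec:ent}

The following is the counterpart of \eqref{NYid} for our nonlinearities.

\begin{proposition}\label{entropy}
For every smooth $u$,
\begin{equation}\label{JKid}
\big(u_t+Q(\nabla u)\big)u_{xx}
=-\partial_t\frac{u_x^2}{2}+\partial_x(u_tu_x)+\dive\Psi(\nabla u),
\end{equation}
where $\Psi=(\frac12u_x^2u_y,-\frac16u_x^3)$ in case (I) and
$\Psi=(\frac16u_x^3,0)$ in case (II). Consequently, smooth solutions of
\eqref{gen} satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\av{|b|^2}+\av{b\cdot\cL b}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We have $u_tu_{xx}=\partial_x(u_tu_x)-\frac12\partial_t(u_x^2)$, and
differentiation shows that $\dive\Psi=Q(\nabla u)u_{xx}$. Averaging \eqref{JKid}
for a solution gives $\frac12\frac{d}{dt}\av{u_x^2}+\av{u_x\cL u_x}=0$. This is
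\eqref{energy} in case (II). In case (I) we add the same identity with $x$ and
$y$ exchanged.
\end{proof}

\begin{theorem}\label{global}
For every $u_0\in H^1(\R^2/\Lambda)$, equation \eqref{gen} has a unique mild
solution $u\in C([0,\infty);H^1)$ with $u(0)=u_0$. It is smooth for $t>0$ and
depends continuously on $u_0$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Since
$\sigma(k)\ge c|k|^4-C$, Parseval's identity gives
\begin{equation}\label{semigroup}
\|e^{-t\cL}f\|_{H^s}\le Ce^{Ct}\,t^{-(s+1)/4}\|f\|_{L^1},\qquad s\ge0 .
\end{equation}
The map $u\mapsto Q(\nabla u)$ is locally Lipschitz from $H^1$ to $L^1$. Hence
the equation
\begin{equation}\label{duhamel}
u(t)=e^{-t\cL}u_0-\int_0^te^{-(t-t')\cL}Q(\nabla u(t'))\,dt'
\end{equation}
is solved by contraction in $C([0,T];H^1)$, with $T$ depending only on
$\|u_0\|_{H^1}$. By \eqref{semigroup}, $u(t)\in H^{5/2}$ for $t>0$. As $H^s$ is
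an algebra for $s>1$, the usual bootstrap gives smoothness.

By \eqref{energy}, $\|b(t)\|_{L^2}\le e^{Ct}\|b(0)\|_{L^2}$. Since
$\|Q(\nabla u)\|_{L^1}\le\|b\|_{L^2}^2$, formulas \eqref{semigroup} and
\eqref{duhamel} bound $\|u(t)\|_{H^1}$ on bounded time intervals. Thus the
solution is global.
\end{proof}

We now put the Euler--Lagrange form of \eqref{JKid} into matrix notation. For a
function $G$ of a $2\times2$ matrix, define
\[
\cD G(M)=G(M)\tr M-dG(M)[M^2].
\]
If $v$ is a smooth solution of $v_t+(v\cdot\nabla)v=0$, then $M=\nabla v$
satisfies $M_t+(v\cdot\nabla)M=-M^2$, and so
\begin{equation}\label{density}
\partial_tG(M)+\dive\big(v\,G(M)\big)=\cD G(M).
\end{equation}
The Cayley--Hamilton identity $M^2=(\tr M)M-(\det M)I$ gives
\begin{equation}\label{CH}
\cD G=(\tr M)\big(G-dG[M]\big)+(\det M)\,dG[I].
\end{equation}
In particular,
\begin{equation}\label{wcons}
\cD w=0\qquad\text{for every linear function $w$ with $w(I)=0$.}
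\end{equation}
The factor $u_{xx}-u_{yy}$ in \eqref{NYid} and the factor $u_{xx}$ in
\eqref{JKid} are both such functions of the velocity gradient.

The next lemma provides a substitute for $w\log|w|$ that is singular only at the
origin.

\begin{lemma}\label{logent}
Let $w$ be linear with $w(I)=0$. There is
$G_0\in C^\infty(\R^{2\times2}\setminus\{0\})$ such that, for $M\neq0$ and
$\lambda>0$,
\begin{equation}\label{G0}
G_0(\lambda M)=\lambda G_0(M)+\lambda\log\lambda\;w(M),\qquad
\cD G_0(M)\le-w(M)\tr M .
\end{equation}
\end{lemma}

\begin{proof}
Write $M=sI+A$ with $\tr A=0$, and let $r=|A|/|s|\in[0,\infty]$, where $|A|$ is
the Frobenius norm. Choose a smooth nonincreasing $\chi$ with $\chi=1$ on
$[0,\frac12]$ and $\chi=0$ on $[1,\infty]$. The function
\[
n(M)=\left(|A|^2+s^2\chi(2r)\right)^{1/2}
\]
is positive, smooth and $1$-homogeneous away from the origin. It equals $|A|$
when $r\ge\frac12$. Therefore $w\,\partial_s\log n$ is $0$-homogeneous, is
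bounded in absolute value by a constant $m$, and vanishes when $r\ge\frac12$. Set
\[
G_0=w\log n-m\,s\,\chi(r).
\]
The first relation in \eqref{G0} is clear. Differentiating it at $\lambda=1$
gives $G_0-dG_0[M]=-w$. Since $w$ does not depend on $s$,
\[
dG_0[I]=\partial_sG_0=w\,\partial_s\log n-m\big(\chi(r)-r\chi'(r)\big).
\]
This is nonpositive everywhere and vanishes for $r\ge1$. For $r<1$ we have
$\det M=s^2+\det A\ge s^2-\frac12|A|^2>0$. Thus $(\det M)\,dG_0[I]\le0$, and
\eqref{CH} gives the second relation.
\end{proof}

\section{The Upper Bound}\label{sec:up}

Here we show that the instability saturates, uniformly in the torus, whenever no
null direction is unstable.

\begin{theorem}\label{upper}
Suppose that $\Gamma(k)\ge0$ for every null vector $k\in\R^2$. There is a
constant $C$, depending only on $Q$ and $\cL$, such that for every lattice
$\Lambda$, every solution of \eqref{gen} and every $T>0$,
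\begin{equation}\label{upbd}
\frac1T\int_0^T\av{|\nabla^2b|^2}dt\le C+\frac CT\left(1+\av{|b(0)|^2}\right).
\end{equation}
If $\Gamma(k)>0$ for every null $k$, the same bound holds for
$\av{|\nabla b|^2}$. If $\det B=0$, it always holds for $\av{(\dive b)^2}$.
\end{theorem}

When $\det B<0$, the left side of \eqref{upbd} controls all third derivatives of
$u$. The theorem follows from the energy identity and the next proposition, which
is the rigorous form of \eqref{logid}.

\begin{proposition}\label{key}
Let $w$ be linear with $w(I)=0$, and let $\e>0$. There are a constant $C_\e$,
independent of $\Lambda$, and a functional $\cG$ such that
\begin{equation}\label{Gsize}
|\cG(b)|\le\frac14\av{|b|^2}+C_\e,
\end{equation}
and every smooth periodic solution of \eqref{burg} satisfies
\begin{equation}\label{Gdot}
\frac{d}{dt}\cG(b)\le-\av{w(\nabla b)\dive b}+\e\av{|\nabla^2b|^2}+C_\e .
\end{equation}
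\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{averages} and put $Y=\av{|\nabla^2b|^2}$.
Constants $C$ depend only on $w$ and $\cL$, and constants $C_\ell$ may also
depend on $\ell$. Neither depends on $K$ or $\Lambda$.

Let $G_0$ be given by Lemma~\ref{logent}. Choose $g\in C^\infty(\R^{2\times2})$
with $g(\xi)=G_0(\xi)$ for $|\xi|\ge\frac14$, and define
\[
G(N,\rho)=w(N)\log\rho+\rho\,g(N/\rho),\qquad \cG(b)=\av{G(N,\rho)} .
\]
By \eqref{av1}, the matrix $\xi=N/\rho$ stays in a fixed bounded set. Hence
$|G|\le C\rho(1+\log\rho)$. Since
$\av{\rho^2}\le K^2+\ell^{-2}\av{|b|^2}$, the bound \eqref{Gsize} holds for any
fixed $\ell$ and $K$.

By \eqref{G0}, $G(N,\rho)=G_0(N)$ when $|N|\ge\rho/4$. Thus the partial
derivative $G_\rho=w(\xi)+g(\xi)-dg(\xi)[\xi]$, which is bounded, vanishes
outside the set
\[
\mathcal B=\{\ex:\ |N|<\rho/2\}.
\]
On $\mathcal B$ we have $\rho\le2K+C\ell\omega$, by \eqref{av3}.

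Let $D_t=\partial_t+\bar b(\ex)\cdot\nabla_\ex$. Averaging \eqref{burg} gives
\begin{equation}\label{filtered}
D_t\bar b=F:=-\cL\bar b-\E[N'b'],\qquad D_tN=-N^2+\nabla F .
\end{equation}
Moreover, $D_tb'=-(N+N')b'-\cL b(\ex+z)-F$. As $\E b'=0$, we obtain
\begin{equation}\label{variance}
\ell^2\rho\,D_t\rho=-\E\big[b'\cdot(N+N')b'\big]
-\E\big[b'\cdot\cL b(\ex+z)\big].
\end{equation}
(These are the filtered equations familiar from turbulence theory; see
\cite{Germano,CET}.) From $\frac{d}{dt}\av G=\av{D_tG+G\tr N}$ we get
\[
\frac{d}{dt}\cG=\av{G\tr N-G_N:N^2}+\av{G_N:\nabla F}+\av{G_\rho D_t\rho}
=:I_1+I_2+I_3 .
\]

\emph{The term $I_1$.} By \eqref{wcons}, the part containing $\log\rho$ vanishes.
The integrand is therefore $\rho^2\,\cD g(\xi)$. Outside $\mathcal B$ it is at
most $-w(N)\tr N$, by \eqref{G0}. On $\mathcal B$, both the integrand and
$w(N)\tr N$ are bounded in absolute value by
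$C\rho^2\le C(K^2+\ell^2\omega^2)$. In addition, by \eqref{av2},
\[
\big|\av{w(\nabla b)\dive b}-\av{w(N)\tr N}\big|
=\big|\av{\E[w(N')\tr N']}\big|\le C\ell^2Y .
\]
Thus
\begin{equation}\label{I1}
I_1\le-\av{w(\nabla b)\dive b}+C\ell^2Y+CK^2 .
\end{equation}

\emph{The term $I_2$.} Identifying $w$ with a constant matrix, we have
$G_N=w\log\rho+dg(N/\rho)$. By \eqref{av1},
\[
|\nabla_\ex G_N|\le C\,\frac{|\nabla N|+|\nabla\rho|}{\rho}\le\frac{C\omega}{\rho}.
\]
Every term of $\cL$ contains at least two derivatives. Moving the others onto
$\eta_\ell$ gives $|\cL\bar b|\le C_\ell\omega$. By \eqref{av2},
$|\E[N'b']|\le C\ell\omega\cdot\ell\rho$. We integrate by parts once and use
$\rho\ge K$ to find
\begin{equation}\label{I2}
|I_2|\le\av{\frac{C\omega}{\rho}\left(C_\ell\omega+C\ell^2\rho\,\omega\right)}
\le\Big(\frac{C_\ell}{K}+C\ell^2\Big)Y .
\end{equation}

\emph{The term $I_3$.} By \eqref{av1} and \eqref{av2},
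\[
\big|\E[b'\cdot(N+N')b']\big|
\le(\E|b'|^2)^{1/2}\,\sup|b'|\,(\E|N+N'|^2)^{1/2}
\le C\ell^2\rho\,(\rho+\ell\omega)^2 .
\]
In the last term of \eqref{variance}, we integrate the fourth-order part of $\cL$
by parts twice in $z$. This gives
\[
\big|\E[b'\cdot\cL b(\ex+z)]\big|
\le C_\ell\,\omega\Big(\fint_{B_\ell}\big(|b'|^2+|N+N'|^2\big)dz+\omega^2\Big)^{1/2}
\le C_\ell\,\omega(\rho+\omega).
\]
Hence $|D_t\rho|\le C(\rho+\ell\omega)^2+C_\ell(\omega+\omega^2/K)$. Since
$G_\rho$ is bounded and vanishes outside $\mathcal B$,
\begin{equation}\label{I3}
|I_3|\le CK^2+C\ell^2Y+C_\ell\sqrt Y+\frac{C_\ell}{K}Y .
\end{equation}

We add \eqref{I1}--\eqref{I3}. First choose $\ell$ so that $C\ell^2\le\e/3$, and
then $K$ so that $C_\ell/K\le\e/3$. Young's inequality applied to
$C_\ell\sqrt Y$ yields \eqref{Gdot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The contribution of $\Gamma$ to $\av{b\cdot\cL b}$ is the average of
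$\gamma_1|b_x|^2+2\gamma_{12}\,b_x\cdot b_y+\gamma_2|b_y|^2$. We write this
expression as $\mathcal R-w(\nabla b)\dive b$, where $w(I)=0$.

In case (I) we have $b_x\cdot b_y=u_{xy}(u_{xx}+u_{yy})$ and $\dive b=2u_{xy}$,
so we take
\[
w(M)=-\gamma_{12}(M_{12}+M_{21}),\qquad
\mathcal R=\gamma_1|b_x|^2+\gamma_2|b_y|^2 .
\]
In case (II) the second row of $\nabla b$ vanishes, and we take
\[
w(M)=(1-\gamma_1)(M_{11}-M_{22})-2\gamma_{12}M_{12},\qquad
\mathcal R=|b_x|^2+\gamma_2|b_y|^2 .
\]
The hypothesis says that $\gamma_1,\gamma_2\ge0$ in case (I) and that
$\gamma_2\ge0$ in case (II). So $\mathcal R\ge0$ in both cases.

Choose $c>0$ with $P(k)\ge2c|k|^4$. Then \eqref{energy} gives
\[
\frac12\frac{d}{dt}\av{|b|^2}+2c\av{|\nabla^2b|^2}+\av{\mathcal R}
\le\av{w(\nabla b)\dive b}.
\]
Adding \eqref{Gdot} with $\e=c$, we find
\[
\frac{d}{dt}\Big(\frac12\av{|b|^2}+\cG(b)\Big)
+c\av{|\nabla^2b|^2}+\av{\mathcal R}\le C .
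\]
By \eqref{Gsize}, the quantity in parentheses lies between $-C$ and
$\av{|b|^2}+C$. Integrating over $(t_0,T)$ and letting $t_0\to0$ proves
\eqref{upbd}, together with the same bound for $\av{\mathcal R}$. The last two
assertions follow from the form of $\mathcal R$.
\end{proof}

\begin{remark}
Theorem~\ref{upper} is stated for $b=B\nabla u$. The same proof applies to every
smooth periodic solution $v$ of \eqref{film}, by taking $b=(v,0)$. Thus the
long-time average of $\av{v_x^2+|\nabla^2v|^2}$ for the falling film equation is
bounded independently of the periods.
\end{remark}

\section{The Lower Bound}\label{sec:low}

The hypothesis of Theorem~\ref{upper} is necessary, whatever the shape of the
torus.

\begin{theorem}\label{lower}
Suppose that $\Gamma(k_0)<0$ for some null vector $k_0$, and let $\Lambda$ be any
lattice. There is $c>0$ such that, for all large $L$, equation \eqref{gen} has a
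solution on $\R^2/L\Lambda$ whose gradient is independent of time and which
satisfies $\av{|\nabla^2b|^2}\ge cL^2$.
\end{theorem}

\begin{proof}
We start from the classical first branch of one-dimensional steady states (see
\cite{KNS}). Consider
\[
U''''+\nu U''+(U')^2=m,\qquad m=\fint_0^{2\pi}(U')^2,
\]
for even $2\pi$-periodic functions $U(s)$ with mean zero. At $\nu=1$ the
linearization at zero has kernel spanned by $\cos s$, and the eigenvalue $1-\nu$
crosses zero transversally. The Crandall--Rabinowitz theorem \cite{CR} gives a
smooth branch of nonzero solutions. Comparing the coefficients of $\cos2s$ and
$\cos s$, we find
\[
U=\delta\cos s+\frac{\delta^2}{24}\cos2s+O(\delta^3),\qquad
\nu=1+\frac{\delta^2}{12}+O(\delta^3).
\]
So there are $\nu_1>1$ and nonconstant solutions $U_\nu$, with constants $m_\nu$,
that depend continuously on $\nu\in(1,\nu_1)$.

Let $\nu(k)=-\Gamma(k)/P(k)$. This function is homogeneous of degree $-2$, so
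some multiple $k_*$ of $k_0$ has $\nu(k_*)\in(1,\nu_1)$. Near $k_*$ the null
vectors lie on a single line. For large $L$ we can therefore choose
$k\in L^{-1}\Lambda^*$ with $|k-k_*|\le C/L$ and $Q(k)\neq0$. With $\nu=\nu(k)$,
substitution shows that
\[
u(\ex,t)=\frac{P(k)}{Q(k)}\Big(U_\nu(k\cdot\ex)-P(k)\,m_\nu t\Big)
\]
solves \eqref{gen}. For this solution,
\[
\av{|\nabla^2b|^2}=\frac{P(k)^2|k|^4|Bk|^2}{Q(k)^2}\fint_0^{2\pi}(U_\nu''')^2
\ge c\,\frac{|Bk|^2}{Q(k)^2}.
\]
In case (I), $|Bk|\ge c$ and $|Q(k)|\le C/L$. In case (II),
$|Bk|/Q(k)=2/|k_1|\ge cL$. The claim follows in both cases.
\end{proof}

\section{Compactness and the Global Attractor}\label{sec:cpt}

In this section the lattice is fixed, and constants may depend on it. We regard
\eqref{gen} as a semiflow on $H^1/\R$.

\begin{theorem}\label{attractor}
Equation \eqref{gen} has a bounded absorbing set in $H^1/\R$ if and only if every
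null vector in $\Lambda^*$ is damped. In that case it has a compact global
attractor.
\end{theorem}

We will deduce the theorem from a decay estimate for large solutions. Here and
below, $\|\cdot\|$ is the $L^2$ norm.

\begin{proposition}\label{decay}
Suppose that every null vector in $\Lambda^*$ is damped. There are $\kappa,R>0$
such that every solution with $\|b(0)\|\ge R$ satisfies
$\|b(1)\|\le e^{-\kappa/2}\|b(0)\|$.
\end{proposition}

The proof passes to an inviscid limit, in the spirit of Giacomelli and Otto's
treatment of the one-dimensional equation \cite{GO}. We begin with a rigidity
property of the limit.

\begin{lemma}\label{rigid}
Let $v$ be a periodic solution of $v_s+(v\cdot\nabla)v=0$ for $s>0$, and suppose
that $v\in L^2(0,S;H^2)\cap C([0,S];H^{-2})$ for every $S>0$. Then
$\dive v(0)=0$.
\end{lemma}

\begin{proof}
Let $M=\nabla v$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
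\[
M_s=-(v\cdot\nabla)M-M^2\in L^1(0,S;L^2).
\]
Thus $M$ is absolutely continuous on $[0,S]$ with values in $L^2$, and
$M(s)\in H^1$ for a.e.\ $s$. The chain rule therefore gives \eqref{density} for
polynomials $G$ of degree at most two.

By \eqref{CH}, we have $\cD1=\tr$, $\cD\tr=2\det$ and $\cD\det=0$. So the
function
\[
J=1+(S-s)\tr M+(S-s)^2\det M
\]
solves $J_s+\dive(vJ)=0$. It is absolutely continuous in $s$ with values in
$L^1$, and $J(s)\in W^{1,3/2}$ for a.e.\ $s$. Hence $|J|$ solves the same
equation, and $\av{|J(0)|}=\av{|J(S)|}=1$. Since $\av{\tr M}=\av{\det M}=0$, we
also have $\av{J(0)}=1$. Therefore $J(0)\ge0$.

We have shown that $1+S\tr M(0)+S^2\det M(0)\ge0$ a.e., for every $S>0$. Letting
$S\to\infty$ along the integers gives $\det M(0)\ge0$. This function has mean
zero, so it vanishes. The same argument then gives $\tr M(0)\ge0$, and hence
$\tr M(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
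Let $\Pi$ be the projection onto the finitely many modes
$k\in\Lambda^*\setminus\{0\}$ that are not damped. By hypothesis, none of them is
null. Since $b$ has mean zero, \eqref{energy} gives some $\kappa>0$ with
\begin{equation}\label{gap}
\frac12\frac{d}{dt}\|b\|^2+\kappa\|b\|_{H^2}^2\le C\|\Pi b\|^2 .
\end{equation}

Suppose that the conclusion fails for this $\kappa$. Then there are solutions
$b_n$ with $R_n=\|b_n(0)\|\to\infty$ such that $a_n=b_n/R_n$ satisfies
$\|a_n(1)\|^2>e^{-\kappa}$. By \eqref{gap}, the sequence $a_n$ is bounded in
$L^\infty(0,2;L^2)\cap L^2(0,2;H^2)$, and
\[
e^{-\kappa}<\|a_n(1)\|^2\le e^{-2\kappa}+C\int_0^1\|\Pi a_n\|^2dt .
\]
It follows that, for some $\delta>0$, each of the sets
$T_n=\{t\in(0,1):\|\Pi a_n(t)\|\ge\delta\}$ has measure at least $\delta$. We
apply the Hardy--Littlewood maximal inequality to $\|a_n(t)\|_{H^2}^2$ on
$(0,2)$. It provides times $t_n\in T_n$ such that
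\[
\int_{t_n}^{t_n+h}\|a_n\|_{H^2}^2\,dt\le C_\delta\,h\qquad\text{for all }0<h\le1 .
\]

Set $v_n(s)=a_n(t_n+s/R_n)$ for $0\le s\le R_n$. Then
\[
\partial_sv_n+(v_n\cdot\nabla)v_n=-R_n^{-1}\cL v_n .
\]
For each $S$, the sequence $v_n$ is bounded in
$L^\infty(0,S;L^2)\cap L^2(0,S;H^2)$. Since $L^1\subset H^{-2}$, the derivatives
$\partial_sv_n$ are bounded in $L^2(0,S;H^{-2})$. By the Aubin--Lions and
Arzel\`a--Ascoli theorems, a subsequence converges in
$L^2(0,S;H^1)\cap C([0,S];H^{-2})$ for every $S$. Its limit $v$ satisfies the
hypotheses of Lemma~\ref{rigid}, and $\|\Pi v(0)\|\ge\delta$.

Each Fourier coefficient $\hat v(0,k)$ is a multiple of $Bk$, because this is
true of $v_n$. Lemma~\ref{rigid} gives $k\cdot\hat v(0,k)=0$. Hence
$\hat v(0,k)=0$ whenever $Bk\cdot k\neq0$. In particular $\Pi v(0)=0$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attractor}]
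If $k\in\Lambda^*$ is null and not damped, then
$Ae^{-\sigma(k)t}\cos(k\cdot\ex)$ solves \eqref{gen} for every $A\in\R$. No
bounded set absorbs all of these solutions.

Conversely, suppose that every null vector in $\Lambda^*$ is damped. We have
$\|b(t+h)\|\le C\|b(t)\|$ for $0\le h\le1$. Together with
Proposition~\ref{decay}, this shows that $\|b(t)\|\le C$ after a time depending
only on a bound for $\|b(0)\|$. Since $Bk\neq0$ for the modes in the range of
$\Pi$, we have $\|\Pi u\|_{H^2}\le C\|b\|$.

On the remaining nonconstant modes, \eqref{semigroup} holds with $e^{-ct}$ in
place of $e^{Ct}$. We use \eqref{duhamel}, started at the time found above, with
$s=2$ and $\|Q(\nabla u)\|_{L^1}\le\|b\|^2$. It shows that a fixed ball of
$H^2/\R$ absorbs every bounded subset of $H^1/\R$. This ball is compact in
$H^1/\R$, and a continuous semiflow with a compact absorbing set has a compact
global attractor \cite[Chapter~I]{Temam}.
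\end{proof}

\begin{remark}
Theorems~\ref{global}, \ref{upper} and \ref{attractor} remain true if real
third-order terms with constant coefficients are added to $\cL$. Such terms do
not contribute to \eqref{energy} and do not affect \eqref{semigroup}. The proof
of Proposition~\ref{key} uses only that the terms of $\cL$ have orders between
two and four.
\end{remark}

\begin{remark}
Theorem~\ref{upper} concerns time averages of derivatives of $b$. It does not
bound $\av{|b|^2}$ independently of the torus. We also do not address the
coarsening of ripples that Rost and Krug observed for $\alpha>\beta$.
\end{remark}

\end{document}
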